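\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\fw}{\,\wr_*\,}
\newcommand{\Prism}{\mathtt{Pr}}

\begin{document}

\title[Quantum symmetries of small graphs]{A short computation of the quantum automorphism groups of vertex-transitive graphs of order $\leq 11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Banica--Bichon classification of quantum automorphism groups of vertex-transitive graphs with at most 11 vertices. It includes the Petersen graph, settled later by Schmidt. All the graphs without quantum symmetry are handled by one polarization argument, and the remaining non-complete graphs by one factorization of magic unitaries.
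\end{abstract}

\maketitle

\section*{Introduction}

Wang's quantum permutation group $\Q_n$ (\cite{wa}) has a subgroup attached to each graph on $n$ vertices, the quantum automorphism group of the graph (\cite{ba2}). Banica and Bichon computed it in \cite{bb2} for every vertex-transitive graph of order $\leq 11$ other than the Petersen graph, building on \cite{ba1}, \cite{ba2}, \cite{bb1}. Schmidt filled in the missing entry in \cite{sc1}.

The proof in \cite{bb2} has many parts: a Fourier computation for circulant graphs, fed by numerical eigenvalues; a variant of it for $C_{10}(2)$; a long calculation for the torus; spectral theorems for three kinds of graph product; and a theorem from \cite{bb1} on disjoint unions. Some parts have since received other proofs. Schmidt's method (\cite{sc1}, \cite{sc2}), which Schanz carried to order 12 in \cite{sch}, eliminates words in the generators case by case. It covers the torus, and covers the Petersen graph in two stages, edges first and non-edges afterwards. Lexicographic products are treated in general in \cite{ch}, \cite{adk}.

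In this paper we derive the whole table from the definitions, importing only the list of graphs and some familiar classical automorphism groups. We use no representation theory and compute no spectra. There are three steps.

(1) Polarization. We realize the vertices as vectors $v_i$, and show that the generators $u_{ia},u_{jb}$ commute as soon as the symmetric products $v_iv_j$ and $v_av_b$ are linear combinations of the squares $v_k^2$. For the cycles, the torus and the Petersen graph, the verification amounts to squaring a linear relation.

(2) Counting. In each of the seven other graphs without quantum symmetry, a count of common neighbors singles out a cycle through all the vertices.

(3) Factorization. A magic unitary which preserves a partition into equal blocks is the product of its partial sums. This gives both the free wreath products and the direct products in the table.

The closest earlier result to (1) is a theorem of Goswami (\cite[Theorem 3.2]{go}, see also \cite{egm}): a compact quantum group acting faithfully and linearly on quadratically independent generators of a commutative algebra is classical. This corresponds to the case where the squares $v_k^2$ span the whole symmetric square. The underlying cancellation is the one showing that a matrix has commuting entries when it and its transpose both satisfy Manin's relations (\cite{ma}). What we add is a version for two generators at a time, which the torus requires, and the observation that it accounts for all the classical entries of the table. The eigenspace behind our model of the Petersen graph also appears, for general Kneser graphs, in the work \cite{chj} on quantum graph homomorphisms.

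The principle used in (2) is standard, see \cite{lmr}, \cite{sch}. The factorization in (3) is that of \cite{bb1}, \cite{bb2}, obtained here directly from orthogonality along a row. We prove all these tools in the form needed.

Section 1 fixes the notation, and Section 2 contains the polarization argument. Sections 3, 4 and 5 go through the graphs, and Section 6 assembles the table.

\section{Quantum automorphism groups of graphs}

A magic unitary is a square matrix of projections in a unital $\C^*$-algebra, with sum $1$ along each row and each column. Two different entries of a row, or of a column, are then orthogonal. Graphs are finite, unoriented and simple, and we use the same letter for a graph and for its vertex set.

\begin{definition}
Let $X$ be a graph with adjacency matrix $d$. We write $A(X)$ for the universal $\C^*$-algebra generated by the entries of a magic unitary $u=(u_{ij})_{i,j\in X}$ satisfying $ud=du$.
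\end{definition}

With $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$, this is the Hopf $\C^*$-algebra of the quantum automorphism group of $X$. Omitting the relation $ud=du$ gives the algebra $A_s(n)$ of $\Q_n$, where $n=|X|$. A magic unitary of size 2 has entries $p$ and $1-p$, so $A_s(2)=\C(\Z_2)$.

Every magic unitary commutes with the all-one matrix $J$. For complete graphs and for complements we therefore have
$$A(K_n)=A_s(n),\qquad A(X^c)=A(X).$$

The characters of $A(X)$ are the permutation matrices commuting with $d$. So the largest commutative quotient of $A(X)$ is the algebra $\C(G(X))$ of functions on the classical automorphism group. When $A(X)$ is itself commutative, $X$ is said to have no quantum symmetry.

\begin{proposition}\label{orth}
A magic unitary $u$ commutes with a scalar matrix $M$ if and only if $u_{ia}u_{jb}=0$ whenever $M_{ij}\neq M_{ab}$.
\end{proposition}

\begin{proof}
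Orthogonality along row $i$ and along column $b$ gives
$$u_{ia}(Mu-uM)_{ib}\,u_{jb}=(M_{ij}-M_{ab})\,u_{ia}u_{jb}.$$
This proves one implication. For the other, sum over $a$ and $j$.
\end{proof}

Call the sequence $((d^k)_{ij})_{k\geq 0}$ the \emph{type} of the pair $(i,j)$. It determines the distance from $i$ to $j$, finite or not, and the number of their common neighbors.

\begin{corollary}\label{type}
If $M_{ij}$ depends only on the type of $(i,j)$, then $M$ commutes with the magic unitary of $A(X)$.
\end{corollary}

\begin{proof}
If $M_{ij}\neq M_{ab}$, then $(d^k)_{ij}\neq(d^k)_{ab}$ for some $k$. Since $u$ commutes with $d^k$, we get $u_{ia}u_{jb}=0$.
\end{proof}

\section{Polarization}

For vectors $v,v'$ in a real Euclidean space $V$, we write $vv'$ for their product in the symmetric square $S^2V$.

\begin{definition}
A model of $X$ is a family of distinct vectors $(v_i)_{i\in X}$ in a real Euclidean space, such that $\langle v_i,v_j\rangle$ depends only on the distance from $i$ to $j$. A pair $(i,j)$ is good for this model if
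$$v_iv_j\in{\rm span}\{v_k^2\mid k\in X\}.$$
\end{definition}

\begin{theorem}\label{pol}
If $(i,j)$ and $(a,b)$ are good for the same model of $X$, then $u_{ia}$ and $u_{jb}$ commute in $A(X)$. In particular, if the squares $v_k^2$ span $S^2V$, then $A(X)$ is commutative.
\end{theorem}

\begin{proof}
By Corollary \ref{type}, the Gram matrix $g$ of the model commutes with $u$. The entries of $w=gu=ug$ thus have two expressions:
$$w_{ia}=\sum_k\langle v_i,v_k\rangle u_{ka}=\sum_k u_{ik}\langle v_k,v_a\rangle.$$
The first is linear in $v_i$, and shows that the entries in a column of $w$ commute. The second is linear in $v_a$, and shows that the entries in a row of $w$ commute.

By linearity of the second expression, there is a linear map $S^2V\to A(X)$ sending $v_cv_e$ to $[w_{ic},w_{je}]+[w_{ie},w_{jc}]$ for all vertices $c,e$. It sends each square $v_c^2$ to $2[w_{ic},w_{jc}]=0$. As $(a,b)$ is good, we obtain
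$$[w_{ia},w_{jb}]+[w_{ib},w_{ja}]=0.$$
As $(i,j)$ is good, the same argument with rows and columns exchanged gives
$$[w_{ia},w_{jb}]+[w_{ja},w_{ib}]=0.$$
Adding these two equalities, we find $[w_{ia},w_{jb}]=0$.

The vectors are distinct and of equal length, so $g_{ik}<g_{ii}$ for $k\neq i$. Choose a polynomial $f$ with $f(g_{ik})=\delta_{ik}$ for all $k$. Then
$$f(w_{ia})=\sum_kf(g_{ik})u_{ka}=u_{ia}.$$
Likewise $u_{jb}$ is a polynomial in $w_{jb}$, so it commutes with $u_{ia}$.
\end{proof}

\section{Circulant graphs}

A subset $S=-S$ of $\Z_n\setminus\{0\}$ defines a circulant graph on $\Z_n$, in which $i,j$ are adjacent when $i-j\in S$. The cycle $C_n$ has $S=\{\pm1\}$, and $C_n(k)$ has $S=\{\pm1,\pm k\}$. We put $C_{2m}^+=C_{2m}(m)$.

The prism $\Prism(X)$ consists of two copies of $X$, with each vertex joined to its copy. Since $\Z_{10}=\Z_2\times\Z_5$, the prism $\Prism(C_5)$ is circulant, with $S=\{\pm2,5\}$.

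\begin{theorem}\label{cycle}
For $n\geq3$, $n\neq4$, we have $A(C_n)=\C(D_n)$, where $D_n$ is the dihedral group of order $2n$.
\end{theorem}

\begin{proof}
The regular polygon $v_k=(\cos(2k\pi/n),\sin(2k\pi/n))$ is a model in $\R^2$. The vectors $v_0,v_1$ form a basis, and
$$v_2=\lambda v_1-v_0,\qquad \lambda=2\cos(2\pi/n)\neq0.$$
Squaring shows that $v_0v_1$ is a combination of $v_0^2,v_1^2,v_2^2$. So the squares span $S^2\R^2$, and Theorem \ref{pol} applies.
\end{proof}

\begin{corollary}\label{circ}
Let $X$ be one of $C_8^+$, $C_9(3)$, $C_{10}(2)$, $C_{10}^+$, $\Prism(C_5)$, $C_{11}(2)$, $C_{11}(3)$, and let $n$ be its order. Then $A(X)=\C(D_n)$.
\end{corollary}

\begin{proof}
Two vertices with difference $\pm r$ have $N(r)$ common neighbors, where $N(r)$ counts the pairs $(s,s')\in S\times S$ with $s+s'=r$. We list these numbers for all $r\notin S$ with $1\leq r\leq n/2$, and select one such residue $t$.

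\begin{center}\begin{tabular}{|l|l|l|l|l|}
\hline
Graph & $S$ & $r$ & $N(r)$ & $t$\\
\hline\hline
$C_8^+$ & $\pm1,4$ & $2,3$ & $1,2$ & $3$\\ \hline
$C_9(3)$ & $\pm1,\pm3$ & $2,4$ & $3,2$ & $4$\\ \hline
$C_{10}(2)$, $C_{11}(2)$ & $\pm1,\pm2$ & $3,4,5$ & $2,1,0$ & $3$\\ \hline
$C_{10}^+$ & $\pm1,5$ & $2,3,4$ & $1,0,2$ & $3$\\ \hline
$\Prism(C_5)$ & $\pm2,5$ & $1,3,4$ & $0,2,1$ & $3$\\ \hline
$C_{11}(3)$ & $\pm1,\pm3$ & $2,4,5$ & $3,2,1$ & $4$\\ \hline
\end{tabular}\end{center}

\medskip

In each row the values $N(r)$ are distinct, so the type of $(i,j)$ decides whether $i-j=\pm t$. Since $t$ is prime to $n$, the pairs with this difference form an $n$-cycle, whose adjacency matrix commutes with $u$ by Corollary \ref{type}.

Thus $A(X)$ is a quotient of $A(C_n)=\C(D_n)$. The two algebras are equal, because $X$ has the $2n$ automorphisms $i\mapsto\pm i+c$.
\end{proof}

\section{The torus and the Petersen graph}

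The graph $\mathtt{Torus}$ has vertex set $\Z_3^2$, two vertices being adjacent when they differ in exactly one coordinate. Its classical group is $S_3\wr\Z_2$. The map $(s,t)\mapsto(s+t,s-t)$ is an isomorphism onto its complement.

\begin{theorem}\label{torus}
We have $A(\mathtt{Torus})=\C(S_3\wr\Z_2)$.
\end{theorem}

\begin{proof}
We must show that $u_{ia}$ and $u_{jb}$ commute. This is clear if $i=j$ or $a=b$. If $d_{ij}\neq d_{ab}$, both products vanish by Proposition \ref{orth}. So we are left with two edges or two non-edges. The complement is again a torus, with the same algebra and generators, so it is enough to treat non-edges.

Let $\omega$ be a primitive cube root of unity, and put
$$v_{(s,t)}=(\omega^s,\omega^t)\in\C^2=\R^4.$$
This is a model, with inner products $2,\frac12,-1$ at distances $0,1,2$. If $i,j$ differ in both coordinates, then $v_i+v_j=-v_k$ with $k=-i-j$. Squaring gives
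$$2v_iv_j=v_k^2-v_i^2-v_j^2.$$
Hence all non-edges are good, and Theorem \ref{pol} applies.
\end{proof}

Nine squares cannot span the 10-dimensional space $S^2\R^4$. This is why Theorem \ref{pol} was stated for individual pairs.

The vertices of the graph $\mathtt{Petersen}$ are the 2-element subsets of $\{1,\ldots,5\}$, and disjoint subsets are adjacent. Its classical group is $S_5$. The next result is the theorem of Schmidt \cite{sc1}.

\begin{theorem}\label{pet}
We have $A(\mathtt{Petersen})=\C(S_5)$.
\end{theorem}

\begin{proof}
Let $e_1,\ldots,e_5$ be the orthogonal projections of the standard basis of $\R^5$ onto the hyperplane $V=(1,\ldots,1)^\perp$. They span $V$ and have sum $0$. The vectors $v_{\{p,q\}}=e_p+e_q$ form a model, since $\langle v_i,v_j\rangle=|i\cap j|-\frac45$.

With $T=e_1^2+\ldots+e_5^2$, we have for each $p$
$$\sum_{q\neq p}(e_p+e_q)^2=4e_p^2-2e_p^2+(T-e_p^2)=e_p^2+T.$$
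The sum of these five elements is $6T$. So the span of the squares $v_k^2$ contains $T$, then each $e_p^2$, then each $2e_pe_q=v_{\{p,q\}}^2-e_p^2-e_q^2$. It is therefore all of $S^2V$, and Theorem \ref{pol} applies.
\end{proof}

\section{Products of graphs}

In this section matrices are indexed by a product $X\times Y$, with Latin indices in $X$ and Greek indices in $Y$. The matrix $J\otimes1$, whose entries are $\delta_{\alpha\beta}$, describes the partition into copies of $X$.

\begin{proposition}\label{block}
The formula
$$u_{i\alpha,j\beta}=x^\alpha_{ij}\,y_{\alpha\beta}$$
gives a bijection between the following objects, over any unital $\C^*$-algebra:
\begin{enumerate}
\item Magic unitaries $u$ on $X\times Y$ commuting with $J\otimes1$.
\item Families consisting of a magic unitary $y$ on $Y$ and magic unitaries $x^\alpha$ on $X$, one for each $\alpha\in Y$, with $[x^\alpha_{ij},y_{\alpha\beta}]=0$ for all indices.
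\end{enumerate}
Corresponding objects generate the same algebra.
\end{proposition}

\begin{proof}
Let $u$ be as in (1). Commutation with $J\otimes1$ reads
$$\sum_ku_{i\alpha,k\beta}=\sum_ku_{k\alpha,j\beta}.$$
The common value is a projection $y_{\alpha\beta}$ independent of $i$ and $j$. The two expressions show that the rows and the columns of $y$ have sum $1$. The projections
$$x^\alpha_{ij}=\sum_\gamma u_{i\alpha,j\gamma}$$
satisfy $\sum_ix^\alpha_{ij}=\sum_jx^\alpha_{ij}=\sum_\gamma y_{\alpha\gamma}=1$, so $x^\alpha$ is magic too. Now $x^\alpha_{ij}$ and $y_{\alpha\beta}$ are partial sums of row $i\alpha$ of $u$, whose only common term is $u_{i\alpha,j\beta}$. Their product, in either order, is this term.

Conversely, given (2), the products $x^\alpha_{ij}y_{\alpha\beta}$ are projections. Summing over $i$, or over $j$, gives $y_{\alpha\beta}$, so they form a magic unitary commuting with $J\otimes1$. Summing over $\beta$ gives back $x^\alpha_{ij}$.
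\end{proof}

\begin{theorem}\label{prism}
For $n\geq3$ we have $A(\Prism(K_n))=\C(\Z_2)\otimes A_s(n)$. Moreover, $A(\Prism(C_4))=\C(\Z_2)\otimes A_s(4)$.
\end{theorem}

\begin{proof}
On $\{1,2\}\times\{1,\ldots,n\}$, the adjacency matrix of $\Prism(K_n)$ is
$$d=(J-1)\otimes1+1\otimes(J-1).$$
The edges given by the second term lie in triangles, and those given by the first do not. By Corollary \ref{type}, the relation $ud=du$ is thus equivalent to commutation with both $J\otimes1$ and $1\otimes J$. In the notation of Proposition \ref{block}, the latter commutation reads
$$x^\alpha_{ij}=\sum_\gamma x^\gamma_{ij}\,y_{\gamma\beta},$$
and holds exactly when $x^\alpha$ is independent of $\alpha$. So $A(\Prism(K_n))$ is the universal algebra generated by magic unitaries $x$ and $y$, of sizes $2$ and $n$, with every entry of $x$ commuting with every entry of $y$. This is $A_s(2)\otimes A_s(n)$, and the comultiplications agree because $u_{i\alpha,j\beta}=x_{ij}y_{\alpha\beta}$.

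The second assertion follows, the cube $\Prism(C_4)$ being the complement of $\Prism(K_4)$.
\end{proof}

We now recall the lexicographic product, with the convention of \cite{bb2}, and Bichon's free wreath product (\cite{bi}, \cite{bb1}).

\begin{definition}
Let $X,Y$ be graphs.
\begin{enumerate}
\item $X\circ Y$ is the graph on $X\times Y$ with adjacency matrix $d_X\otimes1+J\otimes d_Y$.
\item $A(X)*_wA(Y)$ is the universal $\C^*$-algebra generated by a family $x^\alpha,y$ as in Proposition \ref{block}, with $[x^\alpha,d_X]=0$ and $[y,d_Y]=0$. Its comultiplication is given on the matrix $(x^\alpha_{ij}y_{\alpha\beta})$ by the formula of Section 1.
\end{enumerate}
\end{definition}

\begin{theorem}\label{lex}
Suppose that in $X\circ Y$ the type of a pair $(i\alpha,j\beta)$ decides whether $\alpha=\beta$. Then $A(X\circ Y)=A(X)*_wA(Y)$.
\end{theorem}

\begin{proof}
Let $d$ be the adjacency matrix of $X\circ Y$. The entries of $J\otimes1$ and $d_X\otimes1$ are $\delta_{\alpha\beta}$ and $\delta_{\alpha\beta}d_{i\alpha,j\beta}$, and depend only on the type. By Corollary \ref{type}, the relation $ud=du$ is thus equivalent to commutation with the three matrices $J\otimes1$, $d_X\otimes1$ and $J\otimes d_Y$. In the notation of Proposition \ref{block} we have
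\begin{align*}
[u,d_X\otimes1]_{i\alpha,j\beta}&=[x^\alpha,d_X]_{ij}\,y_{\alpha\beta},\\
[u,J\otimes d_Y]_{i\alpha,j\beta}&=[y,d_Y]_{\alpha\beta}.
\end{align*}
Since $\sum_\beta y_{\alpha\beta}=1$, these all vanish if and only if $[x^\alpha,d_X]=0$ for every $\alpha$ and $[y,d_Y]=0$. So the two algebras have the same presentation, and the same comultiplication on the generators $u_{i\alpha,j\beta}$.
\end{proof}

\begin{corollary}\label{wreath}
If $X$ is connected, the disjoint union $nX$ of $n$ copies of $X$ satisfies $A(nX)=A(X)*_wA_s(n)$. Also, $A(C_{10}(4))=\C(\Z_2)*_w\C(D_5)$.
\end{corollary}

\begin{proof}
We have $nX=X\circ K_n^c$, and here $\alpha=\beta$ means that the two vertices are at finite distance.

The elements $\pm1,\pm4$ of $\Z_{10}$ are those congruent to $\pm1$ modulo $5$, so $C_{10}(4)=K_2^c\circ C_5$. Here $\alpha=\beta$ means that the two vertices have four common neighbors. We conclude by Theorems \ref{lex} and \ref{cycle}.
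\end{proof}

\section{Classification table}

We use the known enumeration of small vertex-transitive graphs (\cite{mk}): up to isomorphism and complementation, those of order between 2 and 11 are the 39 graphs in the table below. The operations on quantum groups corresponding to $\otimes$ and $*_w$ are written $\times$ and $\wr_*$.

\begin{theorem}
The classical and quantum automorphism groups of the vertex-transitive graphs of order between $2$ and $11$ are as follows, a graph and its complement having the same groups.
\end{theorem}

\begin{center}\begin{tabular}{|l|l|l|l|}
\hline
Order & Graph & Classical group & Quantum group\\
\hline\hline
2 & $K_2$ & $\Z_2$ & $\Z_2$\\ \hline
3 & $K_3$ & $S_3$ & $S_3$\\ \hline
$4,\ldots,11$ & $K_n$ & $S_n$ & $\Q_n$\\ \hline\hline
4 & $2K_2$ & $\Z_2\wr\Z_2$ & $\Z_2\fw\Z_2$\\ \hline\hline
5 & $C_5$ & $D_5$ & $D_5$\\ \hline\hline
6 & $C_6$ & $D_6$ & $D_6$\\ \hline
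6 & $2K_3$ & $S_3\wr\Z_2$ & $S_3\fw\Z_2$\\ \hline
6 & $3K_2$ & $\Z_2\wr S_3$ & $\Z_2\fw S_3$\\ \hline\hline
7 & $C_7$ & $D_7$ & $D_7$\\ \hline\hline
8 & $C_8$, $C_8^+$ & $D_8$ & $D_8$\\ \hline
8 & $\Prism(C_4)$ & $S_4\times\Z_2$ & $\Q_4\times\Z_2$\\ \hline
8 & $2K_4$ & $S_4\wr\Z_2$ & $\Q_4\fw\Z_2$\\ \hline
8 & $2C_4$ & $(\Z_2\wr\Z_2)\wr\Z_2$ & $(\Z_2\fw\Z_2)\fw\Z_2$\\ \hline
8 & $4K_2$ & $\Z_2\wr S_4$ & $\Z_2\fw\Q_4$\\ \hline\hline
9 & $C_9$, $C_9(3)$ & $D_9$ & $D_9$\\ \hline
9 & $\mathtt{Torus}$ & $S_3\wr\Z_2$ & $S_3\wr\Z_2$\\ \hline
9 & $3K_3$ & $S_3\wr S_3$ & $S_3\fw S_3$\\ \hline\hline
10 & $C_{10}$, $C_{10}(2)$, $C_{10}^+$, $\Prism(C_5)$ & $D_{10}$ & $D_{10}$\\ \hline
10 & $\mathtt{Petersen}$ & $S_5$ & $S_5$\\ \hline
10 & $\Prism(K_5)$ & $S_5\times\Z_2$ & $\Q_5\times\Z_2$\\ \hline
10 & $C_{10}(4)$ & $\Z_2\wr D_5$ & $\Z_2\fw D_5$\\ \hline
10 & $2C_5$ & $D_5\wr\Z_2$ & $D_5\fw\Z_2$\\ \hline
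10 & $2K_5$ & $S_5\wr\Z_2$ & $\Q_5\fw\Z_2$\\ \hline
10 & $5K_2$ & $\Z_2\wr S_5$ & $\Z_2\fw\Q_5$\\ \hline\hline
11 & $C_{11}$, $C_{11}(2)$, $C_{11}(3)$ & $D_{11}$ & $D_{11}$\\ \hline
\end{tabular}\end{center}

\medskip

\begin{proof}
The complete graphs were treated in Section 1, and $\Q_3=S_3$ is Theorem \ref{cycle} for $K_3=C_3$. The dihedral entries come from Theorem \ref{cycle} and Corollary \ref{circ}, the torus and the Petersen graph from Theorems \ref{torus} and \ref{pet}, and the two direct products from Theorem \ref{prism}. The remaining entries come from Corollary \ref{wreath}, applied twice in the case of $2C_4$, since $C_4=(2K_2)^c$.

The third column is obtained from the fourth by passing to the largest commutative quotient.
\end{proof}

Since $D_n=\Z_n\rtimes\Z_2$, every quantum group in the table, that of the Petersen graph included, is built from $\Z_n$, $S_n$ and $\Q_n$ by means of $\times$, $\rtimes$, $\wr$ and $\wr_*$.

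\end{document}
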